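\documentclass[twoside]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{thm}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{Cutoff for the Glauber dynamics of colorings on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sly and Zhang proved that the Glauber dynamics for $k$-colorings of the $d$-ary tree, and for a wide class of spin systems with hard constraints, mixes in $O(n\log n)$ steps throughout the known non-reconstruction regime. We prove cutoff and identify its location, in terms of the spectral gap $\gamma$ of the dynamics on the canopy tree.

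For colorings with $k\ge(2+\epsilon)d/\log d$ and $k$ large, the dynamics has cutoff from the worst initial state at $n\log n/(2\gamma)$ steps. This is far beyond the uniqueness threshold $k=d+2$. For every system covered by Sly and Zhang, and in their entire regime, cutoff occurs at the same location from all but a vanishing fraction of initial states. The proofs use neither monotonicity nor a contracting coupling.
\end{abstract}

\section{Introduction}

Once a Markov chain is known to mix rapidly, one asks for the asymptotics of its mixing time, and whether its distance to equilibrium falls abruptly from $1$ to $0$. Such a fall is called cutoff. For $k$-colorings of the $d$-ary tree the order of the mixing time is understood. For large $k$ it is $O(n\log n)$ when $d\le k[\log k+\log\log k+\beta]$ with $\beta<1-\log 2$ \cite{SZ}, and it is polynomially larger when $d\ge(1+\epsilon)k\log k$ \cite{TVVY}.

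The known proofs of cutoff for spin systems on bounded-degree graphs rely on slow volume growth or on high temperature. Colorings of a tree with $k\le d+1$ have neither. The Gibbs measure is not unique, the system is not monotone, and there are initial states in which only the leaves can move. We prove cutoff nonetheless. We work in continuous time, where each vertex is updated at rate one; times are multiplied by $n$ to count steps.

\begin{thm}\label{thm:color}
Fix $\epsilon>0$, let $k>k(\epsilon)$ be large enough and let $2\le d\le(\frac12-\epsilon)k\log k$. The Glauber dynamics of $k$-colorings on the $n$-vertex $d$-ary tree has cutoff: for every $\delta\in(0,1)$, as $n\to\infty$,
\[ \tmix(\delta)=(1+o(1))\frac{\log n}{2\gamma}. \]
Here $\gamma=\gamma(k,d)$ is the spectral gap of the dynamics on the canopy tree, and $1-k^{-1/4}\le\gamma\le1$.
\end{thm}

This range of $d$ is within a factor of two of the point where rapid mixing ends. In the remaining range we prove cutoff from typical initial states (Theorem~\ref{thm:typical}), but we do not prove it from the worst one. For the worst initial state and $d\le\theta k\log k$ with $\theta<1$, we obtain
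\begin{equation}\label{eq:theta}
\limsup_{n\to\infty}\frac{\tmix(\delta)}{\log n}\le\max\{\tfrac12,\theta\}+o_k(1).
\end{equation}

\subsection{Previous work}

Berger, Kenyon, Mossel and Peres \cite{BKMP} connected the relaxation time on trees with the reconstruction problem. Martinelli, Sinclair and Weitz \cite{MSW1,MSW2} proved uniform log-Sobolev inequalities on trees, covering colorings with $k\ge d+3$. Non-reconstruction for colorings was established in \cite{BVVW,Sly}, and Tetali, Vera, Vigoda and Yang \cite{TVVY} located the dynamical transition to first order. Sly and Zhang \cite{SZ} then proved a uniform log-Sobolev inequality throughout the known non-reconstruction regime. Their result is our starting point. On general graphs of maximum degree $\Delta$, polynomial mixing for $k\ge\Delta+2$ was proved very recently; see \cite{Miz} and the concurrent work cited there. None of these results determines the constant in the mixing time.

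Lubetzky and Sly \cite{LS1} proved cutoff for the Ising model on tori, at the location $\log n/(2\,\mathrm{gap})$. In \cite{LS2} they extended the method to graphs of subexponential growth, and to non-monotone systems on lattices at high temperature, including colorings. Information percolation \cite{LS3} handles the Ising model on every bounded-degree graph at high enough temperature, and Sly and Yang \cite{SY} have extended it to the high-temperature Potts model on tori. The criteria of Salez \cite{Sal} and of Pedrotti and Salez \cite{PS} need no monotonicity. They require non-negative curvature or a Poincar\'e inequality out of equilibrium, and do not give the location. On trees, Ganguly, Lubetzky and Martinelli \cite{GLM} proved cutoff for an oriented kinetically constrained model. To our knowledge, Theorem~\ref{thm:color} is the first worst-case cutoff result for a non-monotone spin system on a tree beyond its uniqueness threshold.

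\subsection{General spin systems}

Our results extend to the class of systems treated in \cite{SZ}. A system is given by an ergodic reversible kernel $M$ on $[k]$, whose second eigenvalue in absolute value is $\lambda$. We assume throughout that
\begin{equation}\label{eq:H}
M\text{ satisfies the connectivity condition }\mathcal C,\quad M\text{ is non-reconstructible},\quad d\lambda^2<1.\tag{H}
\end{equation}
Condition $\mathcal C$ is recalled in Section~\ref{sub:inputs}; it always holds if there are no hard constraints. By \cite{SZ}, colorings satisfy \eqref{eq:H} when $\beta<1-\log2$, $k>k(\beta)$ and $d\le k[\log k+\log\log k+\beta]$. Let $d_\sigma(t)$ be the total variation distance from the Gibbs measure $\mu$ at time $t$, starting from $\sigma$.

\begin{thm}\label{thm:typical}
Assume \eqref{eq:H} and let $t_*=\log n/(2\gamma)$. For every $\epsilon>0$, as $n\to\infty$,
\[ \int d_\sigma\big((1-\epsilon)t_*\big)\,d\mu(\sigma)\to1,\qquad \int d_\sigma\big((1+\epsilon)t_*\big)\,d\mu(\sigma)\to0. \]
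\end{thm}

An atypical initial state can delay mixing for a second reason. Equilibrium spreads from the leaves towards the root as a front, and this front may be slow. In Section~\ref{sub:front} we define the time $a_F$ per level that it needs to reach the root. The next theorem says that this is the only obstruction.

\begin{thm}\label{thm:worst}
Assume \eqref{eq:H} and let $h$ be the height of the tree. For every $\delta\in(0,1)$,
\[ \frac{\log d}{2\gamma}\le\liminf_{h\to\infty}\frac{\tmix(\delta)}h\le\limsup_{h\to\infty}\frac{\tmix(\delta)}h\le\max\Big\{\frac{\log d}{2\gamma},\,a_F\Big\}. \]
In particular there is cutoff at $t_*$ whenever $a_F\le\log d/(2\gamma)$.
\end{thm}

Theorem~\ref{thm:front} bounds $a_F$ by a quantity that involves a single vertex and its neighbors.

\section{Preliminaries}

\subsection{Definition of model}

Let $T$ be the tree of height $h$ with root $\rho$ in which each internal vertex has $d\ge2$ children, so that $\log n=h\log d+O(1)$. We write $L_l$ for the $l$-th level, $B_l=L_0\cup\dots\cup L_l$, and $T_x$ for the subtree rooted at $x$. If $\pi$ is the stationary law of $M$, the Gibbs measure is
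\[ \mu(\sigma)=\mu_h(\sigma)=\pi(\sigma_\rho)\prod_{(x,y)}M(\sigma_x,\sigma_y), \]
where the product runs over parent--child pairs. Configurations are always taken in its support. Replacing $\pi$ by $M(c,\cdot)$ gives the measure $\mu_h^c$, in which the root has a parent fixed in state $c$. The restriction of $\mu_h$ to $B_l$ is $\mu_l$, and its restriction to a subtree of height $j$ is $\mu_j$. Colorings correspond to $M(c,c')=1(c\ne c')/(k-1)$.

Unmarked norms and inner products are those of $L^2(\mu)$. Constants $C$ may change from line to line and do not depend on the height.

\subsubsection{Glauber dynamics and mixing time}

Let $K_x$ be the conditional expectation given all spins other than $\sigma_x$. The Glauber dynamics $X_t$ has generator $\LL=\sum_x(K_x-I)$, semigroup $P_t$ and Dirichlet form
\[ \D(f)=\sum_x\D_x(f),\qquad \D_x(f)=\|f-K_xf\|^2. \]
Its mixing time is $\tmix(\delta)=\inf\{t:\max_\sigma d_\sigma(t)\le\delta\}$.

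Let $p_{\min}$ be the smallest nonzero probability that occurs in a single-site update, for any of the measures $\mu_h,\mu_h^c$. The discrete-time chain holds with probability at least $p_{\min}$, so by \cite{CS} worst-case cutoff at time $t_*$ gives cutoff at $nt_*$ steps.

We also use the \emph{accelerated dynamics} $\tilde P_t$, in which the root is updated at rate $\Lambda=1/p_{\min}$. It is reversible for $\mu$, and its Dirichlet form is at least $\D$.

\subsubsection{The canopy gap}

Regard the tree of height $h$ as a principal subtree of the tree of height $h+1$. The increasing union is the canopy tree \cite{AW}, and the measures $\mu_h$ define a Gibbs measure on it. Set
\[ \gamma=\inf\{\D(f)/\Var(f):\ f\text{ a nonconstant function of finitely many spins of the canopy tree}\}. \]
Such functions form a core for the infinite-volume generator \cite[Chapters I and IV]{Lig}, so $\gamma$ is its spectral gap. The ratio for a given $f$ can be computed in any large enough finite tree. Hence $\gamma$ is at least the infimum of the finite-volume gaps. Testing with a function of one leaf gives $\gamma\le1$.

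\subsection{Connectivity and non-reconstruction}\label{sub:inputs}

Condition $\mathcal C$ has two parts. First, any three states are compatible with a common state. Second, with probability tending to one as $h\to\infty$, the root can be brought to any other state by a sequence of updates that fixes the leaves and changes the root only at its last step. Non-reconstruction means that the laws of $\sigma_{L_l}$ given different states of the root merge in total variation as $l\to\infty$.

We use the following two consequences of \eqref{eq:H}, both proved by Sly and Zhang.
\begin{enumerate}
\item[(S1)] \cite[proof of Theorem 1.2, and Section 5]{SZ} There is $\alpha>0$ such that $\D(f)\ge\alpha\,\mathrm{Ent}(f^2)$ for all the measures $\mu_h$ and $\mu_h^c$. In particular their spectral gaps are at least $2\alpha$, and $\gamma>0$.
\item[(S2)] \cite[Claim 4.2 and Lemma 4.3]{SZ} Let $\sigma\sim\mu_h^c$ with $h>2r$, and obtain $\sigma'$ by resampling $B_{r-1}$ given the other spins. With probability tending to one as $r\to\infty$, uniformly in $h$ and $c$, the configurations $\sigma$ and $\sigma'$ are joined by Glauber moves at vertices of $B_{2r}$.
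\end{enumerate}

\subsection{Front condition}\label{sub:front}

We write $\nu\preceq\Gamma\mu+\epsilon$ if $\nu$ is the sum of a nonnegative measure bounded by $\Gamma\mu$ and a nonnegative measure of mass at most $\epsilon$. This property is preserved by both dynamics. It implies that $\nu(d\nu/d\mu>2\Gamma)\le2\epsilon$.

\begin{lem}\label{lem:smooth}
Let $\nu$ have mass at most one and density $g$ with $\|g\|^2\le e^N$. If $N,u\ge2$ and $s\ge C\log(Nu)$, then $\|P_sg\|_{u+2}\le e$ and $\nu P_s\preceq e^2\mu+e^{-u}$. The same holds for $\tilde P_s$.
\end{lem}
\begin{proof}
H\"older's inequality gives $\|g\|_{1+1/N}\le e$. By (S1) the semigroup is a contraction from $L^p$ to $L^q$ when $q-1\le e^{4\alpha s}(p-1)$ \cite{DS}, which proves the first bound. The mass of $\nu P_s$ on $\{P_sg>e^2\}$ is then at most $e^{u+2}/e^{2(u+1)}=e^{-u}$.
\end{proof}

To treat worst and typical initial states together, let $\|F\|_*$ denote either $\max_\sigma F(\sigma)$ (the \emph{worst case}) or $\int F\,d\mu$ (the \emph{typical case}), for $F\ge0$. Both are subadditive. Neither increases when a function on a subtree is viewed as a function on the whole tree.

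\begin{defn*}[Front condition]
Let $R=\lfloor\sqrt h\rfloor$. Let $\epsilon^{\rm top}_h(\sigma,t)$ be the least $\epsilon$ such that, starting from $\sigma$, the law of $X_t$ on $B_R$ is $\preceq e^{h^5}\mu_R+\epsilon$. Condition $F(A)$ holds if
\[ \|\epsilon^{\rm top}_h(\cdot,t)\|_*\le e^{-h^4}\qquad\text{for all large $h$ and all }t\ge Ah. \]
We let $a_F$ be the infimum of the $A>0$ for which $F(A)$ holds in the worst case.
\end{defn*}

The condition only concerns $n^{o(1)}$ vertices near the root, and it allows them a large density. Lemma~\ref{lem:smooth} shows that $a_F<\infty$. From a typical state there is no front.

\begin{lem}\label{lem:typfront}
In the typical case $F(A)$ holds for every $A>0$.
\end{lem}
\begin{proof}
Let $g_\sigma$ be the density of $X_t$ on $B_R$ starting from $\sigma$. For a configuration $\tau$ on $B_R$ let $\chi_\tau=1(\sigma_{B_R}=\tau)/\mu_R(\tau)$. Then $g_\sigma(\tau)=P_t\chi_\tau(\sigma)$, so
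\[ \int\|g_\sigma\|^2d\mu(\sigma)=\sum_\tau\mu_R(\tau)\|P_t\chi_\tau\|^2 . \]
Each $\chi_\tau$ is a probability density bounded by $\exp(Cd^R)$. By Lemma~\ref{lem:smooth} the sum is at most $e^2$ once $t\ge CR$. Markov's inequality bounds the mean of $\epsilon^{\rm top}_h$ by $e^{2-h^5}$.
\end{proof}

\subsection{Outline of proof}

The upper bound is an induction on the height. Suppose that the $d^m$ subtrees rooted in $L_m$ have each almost mixed. If they were independent, their remaining errors would become negligible after a further time $m\log d/(2\gamma)$. They are not independent, since a disagreement at the top may spread to exponentially many vertices below. Our main tool replaces independence. It says that, in $L^2$, running the dynamics is at least as good as erasing the deep parts of the subtrees independently at rate $2\gamma$.

\begin{thm}[Thinning]\label{thm:thin}
For every $\eta\in(0,\gamma)$ there is $c_\eta>0$ with the following property. Let $1\le m<R<h$ and $1\le\tau^2\le c_\eta(R-m)$, with $\tau>0$. Let $S$ contain each vertex of $L_m$ independently with probability $p=e^{-2(\gamma-\eta)\tau}$. For a function $g$, let $g_S$ be its conditional expectation given the spins in $B_R\cup\bigcup_{y\in S}T_y$. Then
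\[ \|\tilde P_\tau g\|^2\le\E_S\|g_S\|^2. \]
\end{thm}

The top region $B_R$ is never erased, and it is controlled by the front condition. This gives the inductive step. Let $\epsilon_h(\sigma,t)$ be the least $\epsilon$ such that $\tilde P_t(\sigma,\cdot)\preceq e^2\mu_h+\epsilon$. It is non-increasing in $t$.

\begin{lem}\label{lem:step}
Assume $F(A)$. Fix $a>\max\{A,\log d/(2\gamma)\}$ and $\xi\in(0,1)$. Let $H$ be large and $m=\lfloor\log^2H\rfloor$. If $\xi H\le h\le H$ and $Ah\le t\le H\log H$, then
\[ \|\epsilon_h(\cdot,t+am)\|_*\le e^{H^{3/2}}\big(\|\epsilon_{h-m}(\cdot,t)\|_*+e^{-H^3}\big). \]
\end{lem}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:typical} and~\ref{thm:worst}]
Consider the tree of height $H$, and choose $j\equiv H\pmod m$ in $[\xi H,\xi H+m)$. A point mass on the tree of height $j$ has density at most $\exp(Cd^j)$. Lemma~\ref{lem:smooth} therefore gives $\epsilon_j(\sigma,t_0)\le e^{-H^3}$ for all $\sigma$, where $t_0=C_0\xi H$ and $C_0$ does not depend on $\xi$.

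Apply Lemma~\ref{lem:step} with $t=t_0+a(h-m)$ for $h=j+m,j+2m,\dots,H$. There are at most $H$ steps, so $\|\epsilon_H(\cdot,t_1)\|_*\le e^{-H^2}$ at time $t_1=t_0+aH$. Comparing jump rates gives $P_t\le e^{\Lambda t}\tilde P_t$ entrywise. Hence $P_{t_1}(\sigma,\cdot)\preceq e^{H^2}\mu+\epsilon(\sigma)$ with $\|\epsilon\|_*\to0$.

By Lemma~\ref{lem:smooth} and the spectral gap, $\|d_\cdot(t_1+C\log H)\|_*\to0$. Now let $\xi\downarrow0$ and $a\downarrow\max\{A,\log d/(2\gamma)\}$. In the worst case let $A\downarrow a_F$, and in the typical case use Lemma~\ref{lem:typfront}.
\end{proof}

We prove Theorem~\ref{thm:thin} in Section~\ref{sec:thin} and Lemma~\ref{lem:step} in Section~\ref{sec:step}. Section~\ref{sec:lower} proves the lower bound in Theorem~\ref{thm:typical}, which implies the one in Theorem~\ref{thm:worst}. In Section~\ref{sec:color} we bound $a_F$ and prove Theorem~\ref{thm:color}.

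Several ingredients are borrowed. Conjugating the generator by an exponential weight is the method of Combes and Thomas \cite{CT}. Bounding an $L^2$ distance through a random set of retained sites is in the spirit of \cite{MP,LS3}. The decomposition of entropy by levels is from \cite{MSW1}, and the passage from entropy to tail bounds by conditioning the process is a standard device; see \cite{Leh}.

\section{From the canopy gap to thinning}\label{sec:thin}

A subtree with a fixed parent could have a slow mode, located at its top, that does not exist in the canopy tree. We first show that speeding up the top levels removes all such modes.

\begin{lem}\label{lem:pinned}
For every $\eta>0$ there are $r$ and $J$ such that, for all $h$ and $c$ and under $\mu_h^c$,
\[ \D(f)+J\sum_{x\in B_{2r}}\D_x(f)\ge(\gamma-\eta)\Var(f)\qquad\text{for all }f. \]
\end{lem}
\begin{proof}
Suppose not. Then for any sequence $J_r\to\infty$ there are $h_r$, $c_r$ and functions $f_r$ of mean zero and variance one with
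\[ \D(f_r)\le\gamma-\eta,\qquad\sum_{x\in B_{2r}}\D_x(f_r)\le1/J_r. \]
By (S1), $h_r>2r$ for large $r$, and the $f_r^2$ are uniformly integrable. Truncation does not increase any $\D_x$. After truncating, centering and normalizing, we may assume that the $f_r$ are uniformly bounded, at the price of replacing $\eta$ by $\eta/2$ and $1/J_r$ by $2/J_r$.

Consider the dynamics that only updates $B_{2r}$. On each of its communicating classes it has a spectral gap bounded below in terms of $r$ alone. If $J_r$ grows fast enough, $f_r$ is therefore within $o(1)$ in $L^2$ of a uniformly bounded function that is constant on these classes. Let $g_r$ be the conditional expectation of $f_r$ given the spins outside $B_{r-1}$. By (S2), $\|f_r-g_r\|\to0$. The spectral theorem and Jensen's inequality give $\langle f_r,P_1f_r\rangle\ge e^{-\D(f_r)}$, so
\[ \langle g_r,P_1g_r\rangle\ge e^{-\gamma+\eta/2}-o(1). \]

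Now embed the tree in the canopy tree. By non-reconstruction, samples of $\mu^{c_r}_{h_r}$ and of the canopy measure can be coupled to agree at all depths at least $r/2$, with probability $1-o(1)$. Run both dynamics with the same updates. For a disagreement to reach depth $r$ by time one, the clocks along one of $d^r$ downward paths of at least $\lfloor r/2\rfloor$ vertices must ring in order. This has probability at most $d^r/\lfloor r/2\rfloor!\to0$.

Thus in the canopy tree $g_r$ has mean $o(1)$ and variance $1+o(1)$, and its correlation at time one is at least $e^{-\gamma+\eta/2}-o(1)$. This contradicts the definition of $\gamma$.
\end{proof}

For $y\ne\rho$ let $E_y$ be the conditional expectation given the spins outside $T_y$, and let $Q_y=I-E_y$. By the Markov property these projections commute with each other, and $K_x$ commutes with $Q_y$ unless $x$ is the parent of $y$. Also $Q_z\le Q_y$ when $z\in T_y$.

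\begin{lem}\label{lem:many}
For every $\eta>0$ there is $C_\eta$ such that for every set $\mathcal I\subset\{1,\dots,h\}$ of levels,
\[ (|\mathcal I|+C_\eta)\,\D(f)\ge(\gamma-\eta)\sum_{l\in\mathcal I}\sum_{y\in L_l}\|Q_yf\|^2 . \]
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:pinned} to $T_y$ conditionally on the spins outside it, and sum over $y$. A vertex lies in at most $|\mathcal I|$ of these subtrees, and in the top $2r+1$ levels of at most $2r+1$ of them. So $C_\eta=(2r+1)J$ works.
\end{proof}

The next lemma bounds the effect of an exponential weight on a single update.

\begin{lem}\label{lem:conj}
Let $Y$ and $U$ be commuting self-adjoint operators. Suppose that $Y-U$ commutes with $K_x$ and that the spectrum of $U$ lies in $\{0,1,\dots,d\}$. Then for $|\vartheta|\le1$,
\[ \langle f,e^{\vartheta Y}(I-K_x)e^{-\vartheta Y}f\rangle\ge(1-\vartheta^2)\D_x(f)-C\vartheta^2\langle f,Uf\rangle . \]
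\end{lem}
\begin{proof}
We may replace $Y$ by $U$. Since $I-K_x$ is an orthogonal projection, the left side equals
\[ \|(I-K_x)\cosh(\vartheta U)f\|^2-\|(I-K_x)\sinh(\vartheta U)f\|^2 . \]
We have $\sinh^2(\vartheta U)\le C\vartheta^2U$ and $(\cosh(\vartheta U)-I)^2\le C\vartheta^4U$. Conclude using the inequality $\|f_1+f_2\|^2\ge(1-\vartheta^2)\|f_1\|^2-\vartheta^{-2}\|f_2\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $\ell=R-m$, and define
\[ Y=\sum_{y\in B_R\setminus B_m}Q_y,\qquad\vartheta=\vartheta(t)=\frac{(\gamma-\eta)(\tau-t)}{\ell},\qquad f_t=e^{-\vartheta Y}\tilde P_tg. \]
For each $x$ apply Lemma~\ref{lem:conj}, with $U$ the sum of $Q_y$ over the children $y$ of $x$ in $B_R\setminus B_m$. These operators add up to $Y$. The update at the root commutes with $Y$, so its acceleration only helps. Using Lemma~\ref{lem:many} with $\eta/2$,
\begin{align*}
\frac12\frac d{dt}\|f_t\|^2&\le-(1-\vartheta^2)\D(f_t)+\Big(C\vartheta^2+\frac{\gamma-\eta}\ell\Big)\langle f_t,Yf_t\rangle\\
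&\le\Big(-\frac{(1-\vartheta^2)(\gamma-\eta/2)}{\ell+C_{\eta/2}}+C\vartheta^2+\frac{\gamma-\eta}\ell\Big)\langle f_t,Yf_t\rangle.
\end{align*}
Since $\vartheta^2\le c_\eta/\ell$ and $\ell\ge1/c_\eta$, this is nonpositive when $c_\eta$ is small. Therefore
\[ \|\tilde P_\tau g\|^2\le\langle g,e^{-2\vartheta(0)Y}g\rangle. \]

For $y\in L_m$ let $V_y=\prod_{z\in T_y\cap L_{R+1}}E_z$, the operator that averages over $T_y\setminus B_R$. Diagonalize all the $Q_z$ simultaneously. On an eigenvector with $V_y=0$, some $z\in T_y\cap L_{R+1}$ has $Q_z=1$, and so do its $\ell$ ancestors in $B_R\setminus B_m$. Hence $Y\ge\ell\sum_{y\in L_m}(I-V_y)$. As $e^{-2\vartheta(0)\ell}=p$,
\[ e^{-2\vartheta(0)Y}\le\prod_{y\in L_m}\big(pI+(1-p)V_y\big)=\E_S\prod_{y\notin S}V_y . \]
The last product is the projection $g\mapsto g_S$.
\end{proof}

\section{Proof of Lemma \ref{lem:step}}\label{sec:step}

Fix an initial state $\sigma$ and run the accelerated dynamics on the tree of height $h$. Put $j=h-m$, $R=\lfloor\sqrt h\rfloor$ and $s=C_1\log H$ with $C_1$ a large constant. For $y\in L_m$ let $\epsilon_y=\epsilon_j(\sigma_{T_y},t)$. We show that most of the law at time $t+s$ has small marginals $g_S$, and then apply Theorem~\ref{thm:thin}.

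\medskip
(1) {\bf Separating the subtrees.} Each time the clock of a vertex of $L_{m-1}$ rings, we \emph{observe} the spins of its children. Let $\G_u$ be generated by these observations and by the clocks and update variables in $B_{m-1}$, up to time $u$. These data determine the trajectory on $B_{m-1}$.

The subtrees $T_y$, $y\in L_m$, influence one another only through the observations, so they are independent given $\G_u$. The conditional law $\nu_y^u$ of $T_y$ is obtained by running the dynamics on $T_y$ with its parent following the known trajectory, and conditioning at each ring of the parent on the observed spin of $y$.

Let $\ell_y(u,u')$ be the product of the conditional probabilities, given the past, of the values observed at $y$ during $(u,u']$. Then
\begin{equation}\label{eq:dom}
\nu_y^{u'}\le\frac{e^{\Lambda(u'-u)}}{\ell_y(u,u')}\,\nu_y^u\tilde P_{u'-u},
\end{equation}
where $\tilde P$ is the accelerated dynamics on $T_y$ with no parent. Indeed, whatever the state of the parent, each allowed move of $y$ has rate at most $1$, while in $\tilde P$ it has rate at least $\Lambda p_{\min}=1$. The other vertices have the same rates in both chains, and the total jump rates differ by at most $\Lambda$. Conditioning restricts the measure and divides it by $\ell_y$.

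The reciprocal of the conditional probability of an observed value has mean at most $k$. Each parent has $d$ children and rings a Poisson number of times. So for $S\subset L_m$,
\begin{equation}\label{eq:lik}
\E\Big[\prod_{y\in S}\ell_y(u,u')^{-1}\,\Big|\,\G_u\Big]\le\exp\big(k^d(u'-u)|S|\big).
\end{equation}

\medskip
(2) {\bf Each subtree has a small density.} Use \eqref{eq:dom} on $[0,t]$, together with $\tilde P_t(\sigma_{T_y},\cdot)\preceq e^2\mu_j+\epsilon_y$. By \eqref{eq:lik} and Markov's inequality, $e^{\Lambda t+2}/\ell_y(0,t)\le e^{H^4}$ except with probability $e^{-H^3}$. Thus $\nu_y^t\preceq e^{H^4}\mu_j+\delta_y$, where $\delta_y$ is $\G_t$-measurable and
\[ \E\delta_y\le e^{Ct}\epsilon_y+e^{-H^3}. \]
If $C_1$ is large, Lemma~\ref{lem:smooth} gives $\nu_y^t\tilde P_s\preceq e^2\mu_j+\delta_y+e^{-H^3}$.

Now use \eqref{eq:dom} on $[t,t+s]$. Let $c$ be the state of the parent of $y$ at time $t+s$, and note that $\mu_j\le\Lambda\mu_j^c$ on the support of $\mu_j^c$. We obtain a $\G_{t+s}$-measurable measure $\nu'_y\le\nu_y^{t+s}$ such that
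\begin{equation}\label{eq:Gamma}
\nu_y'\le\Gamma_y\,\mu_j^c,\qquad\Gamma_y=\frac{\Lambda e^{\Lambda s+2}}{\ell_y(t,t+s)}.
\end{equation}
By \eqref{eq:lik}, the discarded mass has mean at most $e^{C(t+s)}(\epsilon_y+e^{-H^3})$, and
\begin{equation}\label{eq:prodGamma}
\E\prod_{y\in S}\Gamma_y\le e^{C_2s|S|}\qquad\text{for all }S\subset L_m .
\end{equation}

\medskip
(3) {\bf The top has a small density.} The root jumps more than $H^3$ times before time $t+s$ with probability at most $e^{-H^3}$. On the remaining paths, the law of the accelerated dynamics is at most $\Lambda^{H^3}$ times the law of the ordinary one. Let $G$ be the set of configurations on $B_R$ where the law at time $t+s$ has density at most $\Gamma_0=2e^{2H^5}$. The probability of being outside $G$ at time $t+s$ is at most
\[ 2\Lambda^{H^3}\epsilon_h^{\rm top}(\sigma,t+s)+2e^{-H^3}. \]
By $F(A)$ and $h\ge\xi H$, the $\|\cdot\|_*$-norm of this quantity is at most $3e^{-H^3}$.

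\medskip
(4) {\bf Thinning.} Given $\G_{t+s}$, take the product of the $\nu'_y$ and of the point mass at the current configuration on $B_{m-1}$. Let $\psi$ be its density with respect to $\mu$, and let $g=1_G\,\E\psi$. Then $g\mu$ is bounded by the law at time $t+s$. By steps (2) and (3), the missing mass has $\|\cdot\|_*$-norm at most
\begin{equation}\label{eq:missing}
d^me^{C(t+s)}\big(\|\epsilon_j(\cdot,t)\|_*+e^{-H^3}\big)+3e^{-H^3}.
\end{equation}

Let $\varphi_y=d\nu'_y/d\mu_j^c$, and let $\bar\varphi_y$ be its conditional expectation given the spins in $T_y\cap B_R$. With the convention $0/0=0$, the product form of $\psi$ and \eqref{eq:Gamma} give
\[ \int\frac{\psi_S^2}{\psi_\emptyset}\,d\mu\le\prod_{y\in S}\int\frac{\varphi_y^2}{\bar\varphi_y}\,d\mu_j^c\le\prod_{y\in S}\Gamma_y\int\frac{\varphi_y}{\bar\varphi_y}\,d\mu_j^c\le\prod_{y\in S}\Gamma_y . \]
By Cauchy--Schwarz,
\[ g_S^2=1_G(\E\psi_S)^2\le1_G\,\E[\psi_\emptyset]\,\E[\psi_S^2/\psi_\emptyset], \]
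and $\E\psi_\emptyset\le\Gamma_0$ on $G$. Integrating and using \eqref{eq:prodGamma}, we get $\|g_S\|^2\le\Gamma_0e^{C_2s|S|}$.

Choose $\eta\in(0,\gamma)$ with $\log d/(2(\gamma-\eta))<a$, and put
\[ \tau=\frac{m\log d+C_2s}{2(\gamma-\eta)} . \]
Then $\tau^2=O(\log^4H)=o(R-m)$, so Theorem~\ref{thm:thin} applies with $p=d^{-m}e^{-C_2s}$. It gives
\[ \|\tilde P_\tau g\|^2\le\Gamma_0\big(1+pe^{C_2s}\big)^{d^m}\le e\,\Gamma_0 . \]
By Lemma~\ref{lem:smooth}, after a further time $C\log H$ the measure $(g\mu)\tilde P_\tau$ becomes $\preceq e^2\mu+e^{-H^3}$. The total time used after $t$ is $s+\tau+C\log H$, which is at most $am$ for large $H$. Adding $e^{-H^3}$ to \eqref{eq:missing} proves the lemma.\qed

\section{The lower bound}\label{sec:lower}

Fix $\epsilon\in(0,1)$ and let $t=(1-\epsilon)h\log d/(2\gamma)$. We show that, for the stationary process, the law of $(X_0,X_t)$ is at total variation distance $1-o(1)$ from $\mu\otimes\mu$. This distance equals $\int d_\sigma(t)\,d\mu(\sigma)$, so the lower bound in Theorem~\ref{thm:typical} follows.

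Let $\eta>0$ be small, and take a function $f_0$ of finitely many spins with $\D(f_0)<(\gamma+\eta)\Var(f_0)$. Take a vertex of large height $b$, and an involution of its subtree that exchanges the subtrees of two of its children. Place a copy of $f_0$ below one of these children and subtract its image under the involution. The difference has Dirichlet form $2\D(f_0)$. Its variance tends to $2\Var(f_0)$ as $b\to\infty$, because $M$ is ergodic. Normalizing, we obtain for some fixed $b$ an odd function $f$ with $\|f\|=1$ and $\D(f)\le\gamma+\eta$.

In the tree of height $h$, each of the $N=d^{h-b}$ vertices $v$ of height $b$ carries a copy $f_v$ of $f$ and a copy $\iota_v$ of the involution. The $\iota_v$ preserve $\mu$ and commute with $\LL$. The $f_v$ have mean zero and are orthonormal. By symmetry and Jensen's inequality, $c_t=\langle f_v,P_tf_v\rangle$ does not depend on $v$, and $c_t\ge e^{-(\gamma+\eta)t}$.

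If $F$ is odd under $\iota_v$, then $Q_yF=F$ for $y=v$ and for every ancestor $y\neq\rho$ of $v$. Apply Lemma~\ref{lem:many} with $\eta/2$ to a large fixed number $\ell_0(\eta)$ of levels just above $v$. For large $h$ this gives
\begin{equation}\label{eq:sector}
\D(F)\ge(\gamma-\eta)\|F\|^2\ \text{ if $F$ is odd under $\iota_v$},\qquad\D(F)\ge2(\gamma-\eta)\|F\|^2\ \text{ if $F$ is odd under $\iota_v$ and $\iota_{v'}$},
\end{equation}
provided that $v$ and $v'$ meet more than $\ell_0$ levels above. We next show that distant copies evolve independently to high precision.

\begin{lem}\label{lem:cluster}
There are $\vartheta_0>0$ and $C_3$, depending only on $M$ and $d$, with the following property. If $0<\vartheta\le\vartheta_0$, $\ell$ is large enough, and $v,v'$ meet more than $2\ell$ levels above, then
\[ \big|\langle f_vf_{v'},P_t(f_vf_{v'})\rangle-c_t^2\big|\le C(1+t)e^{-\vartheta\ell}e^{-2\gamma_1t},\qquad\gamma_1=\gamma-\eta-C_3\vartheta^2 . \]
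\end{lem}
\begin{proof}
Let $v_i,v'_i$ be the $i$-th ancestors of $v,v'$. For $0\le i\le\ell$ let $\Pi_i$ be the conditional expectation given the spins in $T_{v_i}\cup T_{v_i'}$, and let $\Pi_{\ell+1}=I$. For $i\le\ell$, the projection $\Pi_i$ commutes with $K_x$ unless $x\in\{v_i,v'_i\}$. Put $F=f_vf_{v'}$. All operators below preserve the space of functions that are odd under both involutions, and we work in this space.

Let $Y=\sum_{i=0}^\ell(I-\Pi_i)$, so that $YF=0$. Apply Lemma~\ref{lem:conj} with $U=\Pi_{i+1}-\Pi_i$ for $x\in\{v_i,v_i'\}$, and with $U=0$ for the other vertices. These operators add up to at most $2I$. With \eqref{eq:sector} this gives $\|e^{\vartheta Y}P_sF\|\le e^{-2\gamma_1s}\|F\|$, and therefore
\[ \|(I-\Pi_\ell)P_sF\|\le Ce^{-\vartheta\ell}e^{-2\gamma_1s}. \]

Let $\mathcal A=\Pi_\ell\LL\Pi_\ell$, acting on the range of $\Pi_\ell$. By \eqref{eq:sector}, $\mathcal A\le-2(\gamma-\eta)$. Only two updates fail to commute with $\Pi_\ell$, so $\|\Pi_\ell\LL(I-\Pi_\ell)\|\le2$. Duhamel's formula gives
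\begin{equation}\label{eq:duh}
\|\Pi_\ell P_tF-e^{t\mathcal A}F\|\le Cte^{-\vartheta\ell}e^{-2\gamma_1t}.
\end{equation}
Define $\mathcal A_v$ in the same way from the single subtree $T_{v_\ell}$, and let $\tilde c_t=\langle f_v,e^{t\mathcal A_v}f_v\rangle$. The same argument gives $|c_t-\tilde c_t|\le Cte^{-\vartheta\ell}e^{-\gamma_1t}$. Both $c_t$ and $\tilde c_t$ lie in $[0,e^{-(\gamma-\eta)t}]$.

The operator $\mathcal A$ generates the dynamics on $T_{v_\ell}\cup T_{v'_\ell}$ in which the rates at $v_\ell$ and $v_\ell'$ are averaged over the conditional laws of their parents. These two vertices are at distance more than $2\ell$, and $M$ is ergodic. So for some $\vartheta_0\in(0,1]$:
\begin{itemize}
\item the joint law of the two subtrees has density $1+O(e^{-\vartheta_0\ell})$ with respect to the product law;
\item the rates of $\mathcal A$ differ from those of $\mathcal A_v+\mathcal A_{v'}$ only at $v_\ell$ and $v'_\ell$, and only by $O(e^{-\vartheta_0\ell})$.
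\end{itemize}
Hence $\|\mathcal A-\mathcal A_v-\mathcal A_{v'}\|\le Ce^{-\vartheta_0\ell}$. A second use of Duhamel's formula gives
\[ |\langle F,e^{t\mathcal A}F\rangle-\tilde c_t^{\,2}|\le C(1+t)e^{-\vartheta_0\ell}e^{-2(\gamma-\eta)t}. \]
Combining this with \eqref{eq:duh} and the bound on $|c_t-\tilde c_t|$ proves the lemma.
\end{proof}

Take $\ell=\lfloor\epsilon h/8\rfloor$. Choose $\vartheta$ small and then $\eta$ small, so that $\vartheta\ell-(4\eta+2C_3\vartheta^2)t$ grows linearly in $h$ and $Nc_t^2\ge d^{\epsilon h/2}$ for large $h$. The error in Lemma~\ref{lem:cluster} is then $o(c_t^2)$. Consider the statistic
\[ W(\sigma,\sigma')=\sum_vf_v(\sigma)f_v(\sigma'). \]
Under $\mu\otimes\mu$ it has mean zero and variance $N=o(N^2c_t^2)$. For $(X_0,X_t)$ it has mean $Nc_t$. At most $Nd^{2\ell}$ pairs $(v,v')$ meet within $2\ell$ levels, so
\[ \E W^2=\sum_{v,v'}\langle f_vf_{v'},P_t(f_vf_{v'})\rangle\le CNd^{2\ell}+(1+o(1))N^2c_t^2=(1+o(1))(Nc_t)^2. \]
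By Chebyshev's inequality the event $\{W\ge Nc_t/2\}$ separates the two laws. This completes the proofs of Theorems~\ref{thm:typical} and~\ref{thm:worst}.\qed

\section{Results for $k$-coloring}\label{sec:color}

We bound $a_F$ and $\gamma$ through a strong data processing inequality \cite{AG} for a single update. Consider a vertex $x$ with $d$ children, whose parent is either absent or fixed in some state. Let $\mu_x$ and $\mu_{\rm ch}$ be the Gibbs laws of $x$ and of its children. Let $\mathcal K$ be the kernel that draws $\sigma_x$ given its neighbors. Writing $D$ for relative entropy, we say that $M$ has \emph{contraction} $\kappa$ if in each such case
\begin{equation}\label{eq:sdpi}
D(\nu\mathcal K\,\|\,\mu_x)\le\kappa\,D(\nu\,\|\,\mu_{\rm ch})\qquad\text{for every law $\nu$ of the children.}
\end{equation}

\begin{thm}\label{thm:front}
Assume \eqref{eq:H} and let $M$ have contraction $\kappa<1/2$. Then $\gamma\ge(1-\sqrt{2\kappa})^2$. Moreover, if $w>1$ and $\phi=(1-1/w)(1-\kappa)-\kappa w$ is positive, then
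\[ a_F\le\frac{\max\{0,\log(d/w)\}}\phi . \]
\end{thm}

\begin{lem}\label{lem:sdpi}
Fix $\theta<1$, let $k>k(\theta)$ and $d\le\theta k\log k$, and put $L=ke^{-d/k}$. The coloring model has contraction $\kappa=200\log k/L$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:color} and of \eqref{eq:theta}]
Let $d\le\theta k\log k$, so that $\kappa\le k^{\theta-1+o_k(1)}$. Take $w=1/(\kappa\log k)$. Then $\phi=1-o_k(1)$. Since $d\le k\log k$, we also have $w\ge d^{1-\theta-o_k(1)}$. Theorem~\ref{thm:front} gives
\[ a_F\le(\theta+o_k(1))\log d,\qquad1-2\sqrt{2\kappa}\le\gamma\le1. \]
With Theorem~\ref{thm:worst} this proves \eqref{eq:theta}. For $\theta=\frac12-\epsilon$ and $k$ large we get $\gamma\ge1-k^{-1/4}$ and $a_F<\frac12\log d\le\log d/(2\gamma)$. Cutoff follows from Theorem~\ref{thm:worst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
(1) {\bf The gap.} Let $\Delta_xf$ be the conditional expectation of $f$ given $\sigma_x$ and the spins outside $T_x$, minus its conditional expectation given the spins outside $T_x$. Define $\Delta'_xf$ in the same way, with the children of $x$ added to the first conditioning. Put $\Sigma=\sum_x\|\Delta_xf\|^2$. The subtrees of the children of $x$ are independent given $\sigma_x$, so the Efron--Stein inequality gives
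\[ \Var(f)\le\Sigma,\qquad\|\Delta'_xf\|^2\le\|\Delta_xf\|^2+\sum_{y\text{ child of }x}\|\Delta_yf\|^2. \]
Linearizing \eqref{eq:sdpi} shows that, given the parent, the maximal correlation between $x$ and its children is at most $\sqrt\kappa$. Therefore
\[ \|\Delta_xf\|^2=\langle f-K_xf,\Delta_xf\rangle+\langle\Delta_x'f,K_x\Delta_xf\rangle\le\big(\D_x(f)^{1/2}+\sqrt\kappa\,\|\Delta_x'f\|\big)\|\Delta_xf\|. \]
Minkowski's inequality now gives $\sqrt\Sigma\le\sqrt{\D(f)}+\sqrt{2\kappa\Sigma}$. So every finite-volume gap is at least $(1-\sqrt{2\kappa})^2$, and so is $\gamma$.

\medskip
(2) {\bf Entropy of the top levels.} Fix an initial state, a time $t$, and an event $\mathcal E$ determined by $X_t$, of probability $e^{-u}>0$. Conditioned on $\mathcal E$, the dynamics is a time-inhomogeneous Markov chain. Let $\nu_s$ be its law at time $s$, which has full support for $0<s<t$. Write $q_s$ for its jump rates and $p$ for the original ones. The formula for the relative entropy of two jump processes reads
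\[ \int_0^t\mathcal J(s)\,ds=u,\qquad\mathcal J(s)=\sum_{\sigma\ne\sigma'}\nu_s(\sigma)\Big(q_s\log\frac{q_s}p-q_s+p\Big)(\sigma,\sigma'). \]

Let $g$ be the density of $\nu_s$ on $B_l$, and let $\Phi_l(s)$ be the relative entropy of this marginal with respect to $\mu_l$. Put $e_l=\Phi_l-\Phi_{l-1}\ge0$, with $\Phi_{-1}=e_{h+1}=0$. For $\zeta\in(0,1)$ apply the inequality $qy\le q\log(q/p)-q+pe^y$ with $y=\frac\zeta2\log(g(\sigma')/g(\sigma))$. This gives
\begin{equation}\label{eq:deriv}
\Phi_l'\le\frac2\zeta\mathcal J+\sum_{x\in B_l}\frac2\zeta\,\E\Big[\Big(\frac{g(\sigma^x)}{g(\sigma)}\Big)^{\zeta/2}-1\Big],
\end{equation}
where $\sigma\sim\nu_s$ and $\sigma^x$ results from an ordinary update of $\sigma$ at $x$.

Fix $x$ and condition on the spins in $B_l\setminus\{x\}$. Let $\omega$ be the conditional Gibbs law of $\sigma_x$. Let $a$ and $b$ be the densities, with respect to $\omega$, of the conditional laws of the old and of the new spin. Both are at most $\Lambda$, and the ratio in \eqref{eq:deriv} is $a(\text{new})/a(\text{old})$. The arithmetic--geometric mean inequality bounds the term of $x$ by
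\[ \frac{\omega(ba^\zeta)-1}\zeta+\frac{\omega(a^{1-\zeta})-1}\zeta\le\frac{\omega(b^r)-1}{r-1}-\frac{1-\omega(a^{1-\zeta})}\zeta,\qquad r=\frac1{1-\zeta}, \]
where we used Young's inequality $ba^\zeta\le(1-\zeta)b^r+\zeta a$. Comparing second derivatives with those of $z\log z$ on $(0,\Lambda]$, the right side is at most
\[ r\Lambda^{r-1}\omega(b\log b)-(1-\zeta)\Lambda^{-\zeta}\omega(a\log a)\le(1+\delta)\,\omega(b\log b)-(1-\delta)\,\omega(a\log a). \]
Here $\delta>0$ is arbitrary, and $\zeta$ is small in terms of $\delta$.

Let $\beta_x$ be the mean of $\omega(a\log a)$, that is, the conditional relative entropy of $\sigma_x$ given the rest of $B_l$. If $x\in B_{l-1}$ or $x$ is a leaf, then $b=1$. Otherwise \eqref{eq:sdpi} and the chain rule bound the mean of $\omega(b\log b)$ by $\kappa(\beta_x+\beta_x')$, where $\beta'_x$ is the conditional relative entropy of the children of $x$ given $B_l$.

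Under $\mu$ each level is a product measure given the levels above it. Hence $\sum_{x\in L_l}\beta'_x\le e_{l+1}$ and $\sum_{x\in L_l}\beta_x\ge e_l$. Also $\beta_x\ge\D_x(\sqrt g)$ in the tree $B_l$, so (S1) gives $\sum_{x\in B_l}\beta_x\ge\alpha\Phi_l$. With $\kappa_1=(1+\delta)\kappa$ and $\phi_1=1-\delta-\kappa_1$, we conclude that
\begin{equation}\label{eq:level}
\Phi_l'\le\frac2\zeta\mathcal J-\phi_1\max\{e_l,\alpha\Phi_l\}+\kappa_1e_{l+1}.
\end{equation}

\medskip
(3) {\bf The front.} Let $A>A'>\max\{0,\log(d/w)\}/\phi$. Choose $\delta$ so small that $\phi_2=(1-1/w)\phi_1-\kappa_1w$ satisfies $A'\phi_2>\max\{0,\log(d/w)\}$. For $0\le i<h$ define
\[ \Psi_i=\sum_{l=0}^h\min\{1,w^{i-l}\}\,e_l . \]
Summation by parts shows that $\Psi_i$ is a convex combination of $\Phi_i,\dots,\Phi_h$. The coefficient of $\Phi_l$ lies between $(1-1/w)w^{i-l}$ and $w^{i-l}$.

Using the term $e_l$ of the maximum in \eqref{eq:level}, we get $\Psi_0'\le\frac2\zeta\mathcal J-\phi_2\Psi_0$. Initially $\Psi_0\le C\sum_{l\le h}(d/w)^l$. So for large $h$,
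\[ \Psi_0(s)\le1+2u/\zeta\qquad\text{whenever }A'h\le s\le t. \]

Next let $R=\lfloor\sqrt h\rfloor$, and bound the maximum in \eqref{eq:level} below by $(1-\delta')e_l+\delta'\alpha\Phi_l$. If $\delta'>0$ is small, then $(1-\delta')(1-1/w)\phi_1\ge\kappa_1w$, and so
\[ \Psi_R'\le\frac2\zeta\mathcal J-\delta'\alpha\phi_1\Psi_R. \]
Since $\Psi_R\le w^R\Psi_0$, running this inequality from time $A'h$ for a further time $O(R)$ gives
\[ \Phi_R(t)\le\Psi_R(t)\le1+4u/\zeta\qquad\text{for }t\ge Ah\text{ and large }h. \]

Finally let $\mathcal E$ be the event that $X_t$ lands where its density on $B_R$ exceeds $e^{h^5}$. If this event has positive probability, conditioning on it only increases the density there, so $\Phi_R(t)\ge h^5$. Then $u\ge\zeta(h^5-1)/4\ge h^4$. This proves $F(A)$ in the worst case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sdpi}]
Here $\mu_x$ is uniform on the $k$ or $k-1$ colors that the parent allows. The kernel $\mathcal K$ picks a uniform element of the set $\mathsf A$ of those colors that no child uses. By symmetry, under $\mu_{\rm ch}$ the set $\mathsf A$ is uniformly distributed given its size.

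Given $\sigma_x$, the children are $d$ independent uniform samples from $k-1$ colors. So $|\mathsf A|-1$ counts empty bins, and its mean is at least $L/2$ for large $k$. The indicators of empty bins are negatively associated \cite{DR}, and the Chernoff bound gives
\[ \mu_{\rm ch}(|\mathsf A|\le L/4)\le e^{-L/16}. \]

Let $J=\lfloor L/(100\log k)\rfloor$. It is large, because $L\ge k^{1-\theta}$. Let $b\le k$ be the density of $\nu\mathcal K$ with respect to $\mu_x$. Then $D(\nu\mathcal K\|\mu_x)$ is the $\nu$-mean of $|\mathsf A|^{-1}\sum_{c\in\mathsf A}\log b(c)$. By the variational formula for relative entropy,
\[ J\,D(\nu\mathcal K\|\mu_x)\le D(\nu\|\mu_{\rm ch})+\log Z,\qquad Z=\mu_{\rm ch}\Big(\prod_{c\in\mathsf A}b(c)^{J/|\mathsf A|}\Big). \]
As $1/J\le200\log k/L$, it suffices to show that $Z\le1$.

Put $\psi=1-\mu_x(\sqrt b)=\frac12\mu_x((\sqrt b-1)^2)$, and condition on $|\mathsf A|=\ell$. If $\ell\ge2J$, the inequalities of Maclaurin and Jensen bound the conditional mean of the product by
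\[ \mu_x(b^{J/\ell})^\ell\le\mu_x(\sqrt b)^{2J}\le1-\psi . \]
If $\ell<2J$, the arithmetic--geometric mean inequality and Taylor's theorem bound it by
\[ \mu_x(b^J)\le1+J^2k^J\mu_x((b-1)^2)\le1+8J^2k^{J+1}\psi . \]
The second case has probability at most $e^{-L/16}$, and $k^J\le e^{L/100}$. Therefore
\[ Z\le1-\frac\psi2+8J^2k\,e^{L/100-L/16}\,\psi\le1 \]
for large $k$.
\end{proof}

\end{document}
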